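\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{subroutine}[theorem]{Subroutine}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\pro}{\mathbb{P}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Res}{Res}

\title{Recovering Mumford Curves from Their Periods in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an algorithm that tests whether a $p$-adic matrix is the period matrix of a Mumford curve and, if so, recovers the Schottky group. It applies in every genus and to every skeleton, over $\Q_p$ for odd $p$ and over extensions of ramification index less than $p-1$. For period matrices of generators in good position, the running time is polynomial in the genus, the precision and the length of the skeleton. An arbitrary basis costs one additional lattice computation, of complexity $2^{O(g)}$. The algorithm rests on a Torelli theorem for the leading terms of explicit functions of the periods. This theorem also shows that the periods determine the curve stably, with constants independent of the genus.
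\end{abstract}

\maketitle

\section{Introduction}

A curve with split totally degenerate reduction has two analytic descriptions. Mumford wrote the curve as a quotient $\Omega/\Gamma$ by a Schottky group, and Manin and Drinfeld wrote its Jacobian as $(K^*)^g/Q$ for a period matrix $Q$; see \cite{GP,MD}. Morrison and Ren gave an algorithm that computes $Q$ from $\Gamma$. The first open problem in their paper asks for the reverse \cite[\S5.1]{MR}: decide whether a given $Q$ comes from a Mumford curve, and if so find $\Gamma$. This is the effective form of the Schottky and Torelli problems, and it is the subject of this paper.

We fix a finite extension $K$ of $\Q_p$, with valuation ring $R$, uniformizer $\pi$ and residue field $k$. We set $\val(\pi)=1$ and assume throughout that
\[ \val(p)<p-1. \]
In particular $p$ is odd, and $K=\Q_p$ is allowed for every odd $p$.

Let $\Gamma\subset PGL(2,K)$ be a Schottky group of rank $g\ge2$. Its \emph{length} is the sum of the edge lengths of the minimal skeleton of $\Omega/\Gamma$. A \emph{marking} is a basis of $\Gamma^{ab}$, and a marked group has a period matrix $Q(\Gamma)$. Generators in \emph{good position}, the input required in \cite{MR}, give exactly the markings by the fundamental cycles of a spanning tree of the skeleton; compare \cite[Algorithm 3.9]{MR}. We write $Q\equiv Q'\bmod\pi^n$ if $Q_{ij}/Q'_{ij}\in1+\pi^nR$ for all $i,j$.

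\begin{theorem}\label{main}
There is a deterministic algorithm whose input is a pair of integers $N,\Lambda\geq1$ and a symmetric matrix $Q\in(K^*)^{g\times g}$, given modulo $\pi^{N+4\Lambda}$, with $\val(Q)$ positive definite. In time polynomial in $g$, $N$, $\Lambda$ and the size of the input, it either
\begin{itemize}
\item returns generators in good position of a Schottky group of length at most $\Lambda$, with period matrix congruent to $Q$ modulo $\pi^N$; or
\item correctly reports that no such generators have period matrix congruent to $Q$ modulo $\pi^{N+4\Lambda}$.
\end{itemize}
The same holds for arbitrary markings, after a change of basis that is computed from $\val(Q)$ alone in time $2^{O(g)}$ times a polynomial in the size of $\val(Q)$.
\end{theorem}

Some bound $\Lambda$ is needed, since products of Jacobians are limits of Jacobians of curves with long bridges. The next theorem says that the output approximates the true group. The \emph{gluing parameters} in it are $3g-3$ coordinates, recalled in Section \ref{gluing}, of which the generators are explicit rational functions.

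\begin{theorem}\label{stable}
Let $\Gamma,\Gamma'$ be marked Schottky groups of length at most $\Lambda$, with $Q(\Gamma)\equiv Q(\Gamma')\bmod\pi^{N+4\Lambda}$ for some $N\geq1$. After possibly negating one marking, they have the same marked skeleton, and their gluing parameters agree modulo $\pi^{\lceil N/2\rceil}$. They agree modulo $\pi^N$ if no automorphism of the skeleton acts as $-1$ on homology.
\end{theorem}

Since \cite{MR}, Masdeu and Xarles \cite{MX} have made the computation of $Q$ from $\Gamma$ polynomial in the precision. Kaya, Masdeu, M\"uller and van der Put \cite{KMMP} compute $\Gamma$ from a hyperelliptic equation by Hensel lifting. Relations satisfied by the periods of degenerate curves were studied by Gerritzen \cite{Ge} and Ichikawa \cite{I1}. Over $\mathbb C$, curves are recovered from their periods in \cite{ACE,CKS} by evaluating Riemann theta functions, at a cost exponential in $g$. We know of no earlier method that is polynomial in the genus.

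The closest results to our method are the Torelli theorems of Caporaso and Viviani for tropical curves \cite{CV1} and stable curves \cite{CV2}. They show that the tropical Jacobian and the limit Jacobian forget the bridges of the skeleton and the way it is assembled along cuts with two edges. Each such cut can double the number of candidates for the curve, or make the period map singular modulo $\pi$. Hensel's lemma then has neither a starting point nor an invertible derivative. We recover the missing information from combinations of logarithms of periods in which the dominant term cancels at every cut along a chain. The work divides as follows.
\begin{itemize}
\item Section \ref{leading} constructs polynomially many such functions and proves that their reductions embed the space of gluing parameters, modulo sign. This is the main step.
\item Section \ref{skeleton} recovers the skeleton from $Q$, up to twists that Section \ref{leading} resolves.
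\item Section \ref{lifting} lifts the solution to any precision and proves both theorems.
\end{itemize}
We do not treat $p=2$ or highly ramified fields, and the algorithm has not been implemented. Section \ref{future} lists what remains open.

\section{Gluing Parameters and Periods}\label{gluing}

The coordinates below follow Ihara--Nakamura \cite{IN} and Ichikawa \cite{I2}. The expansions are non-Archimedean versions of the classical sewing formulas \cite{Fa,HN}.

Let $G$ be a connected graph of genus $g$, with all valences at least $3$ and positive integer edge lengths $\ell_e$. Write $\bar h$ for the half-edge opposite to $h$. A marking identifies $H=\Z^g$ with $H_1(G,\Z)$. Thus $\alpha\in H$ has integer coordinates $\alpha_h=-\alpha_{\bar h}$ that sum to zero at each vertex. Put $\langle\alpha,\beta\rangle=\sum_e\ell_e\alpha_e\beta_e$.

At each vertex $v$ take a line $\pro^1_R$ with points $x_h$, one for each half-edge at $v$, distinct modulo $\pi$. For each $h$ fix two other half-edges $h',h''$ at its vertex. Let $z_h$ be the coordinate with values $0,\infty,1$ at $x_h,x_{h'},x_{h''}$. We glue the lines by
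\[ z_hz_{\bar h}=y_e=\pi^{\ell_e}\lambda_e,\qquad \lambda_e\in R^*. \]
The \emph{gluing parameters} are the $\lambda_e$ and the cross-ratios of the $x_h$. They are coordinates on the smooth affine $R$-scheme
\[ M_G=\prod_vM_{0,\deg v}\times\prod_e\mathbb G_m. \]
Composing the gluing maps along the fundamental cycles of a spanning tree gives Schottky generators in good position.

Every Schottky group with skeleton identified with $G$ comes, up to conjugacy, from a unique point of $M_G(R)$. Indeed, the group provides a line for each vertex and a M\"obius map $m_h$ across each half-edge. This map contracts the complement of the residue disc of $h$ into the residue disc of $\bar h$. The required normal form is the system $x_{\bar h}=m_h(x_{h'})$, which has a unique solution by iteration. The iteration also works over the $\pi$-adic completion $A$ of the coordinate ring of $M_G$. So automorphisms of $G$ act on $A$, and their action on points is computable in polynomial time.

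Let $u_\alpha$ be the theta function of $\alpha$ and let $\omega_\alpha=du_\alpha/u_\alpha$. The period $Q(\alpha,\beta)$ is the multiplier of $u_\alpha$ along $\beta$ \cite[VI.2]{GP}. We fix signs so that $\omega_\alpha$ has residue $\alpha_h$ on the annulus of $h$ and $\val Q(\alpha,\beta)=\langle\alpha,\beta\rangle$. On the line at $v$ we have
\[ \omega_\alpha=\omega^0_\alpha+\sum_{h\text{ at }v}d\varphi_h,\qquad \omega_\alpha^0=df_v/f_v. \]
Here $f_v$ has divisor $\sum\alpha_hx_h$, and the \emph{tail} $\varphi_h$ is a series in $z_h^{-1}$ without constant term. If $\omega_\alpha=\sum_{m\in\Z}a_mz_h^{m-1}dz_h$ on the annulus of $h$, then gluing gives
\begin{equation}\label{tail}
\varphi_{\bar h}=\sum_{m\ge1}\frac{a_my_e^m}{m}\,z_{\bar h}^{-m}.
\end{equation}
The $a_m$ with $m\geq1$ are obtained by expanding $\omega^0_\alpha$ and the other tails at $x_h$. So \eqref{tail} is a linear fixed point equation for the $d\varphi_h$, with coefficients in $\pi A$. It defines $\omega_\alpha$ over $A$, and by linearity for all $\alpha\in H\otimes A[1/\pi]$. Our assumption on $K$ gives
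\begin{equation}\label{denom}
\val(y_e^m/m)\ge2\ell_e\ \text{ for }m\ge2,\quad\text{with strict inequality unless }m\in\{2,p\}.
\end{equation}

Write $\|\cdot\|_v$ for the Gauss norm at $v$. For $h$ at $v$, both $\varphi_{\bar h}$ and $d\varphi_{\bar h}$ have norm at most $|y_e|\,\|\omega_\alpha\|_v$. We will use this as a \emph{decay principle}. On a set of vertices where $\alpha$ vanishes, $\omega_\alpha$ is bounded by the tails entering that set, and each such contribution loses a factor $|y_e|$ along every further edge $e$.

\begin{lemma}\label{formula}
For $\alpha,\beta\in H$ we have $Q=Q^0\exp L$, where
\[
Q^0(\alpha,\beta)=\prod_ey_e^{\alpha_e\beta_e}\prod_v\prod_{h\text{ at }v}\bigl((f_v/z_h^{\alpha_h})(x_h)\bigr)^{\beta_h},\qquad
L(\alpha,\beta)=-\sum_h\Res_{x_h}\varphi_h\,\omega^0_\beta\in\pi A.
\]
At a point of $M_G(R)$, the period matrix modulo $\pi^n$ is computable in time polynomial in $n$ and the size of $G$.

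Extend $L$ bilinearly. Suppose $\alpha$ vanishes at the vertices of a set $U$ and $\beta$ vanishes at all other vertices. On an edge $e$ from $v\notin U$ to $w\in U$, let $a_m$ be the coefficients of $\omega_\alpha$ in the coordinate at $v$, and $b_m$ those of $\omega_\beta$ in the coordinate at $w$. Then
\begin{equation}\label{cut}
L(\alpha,\beta)=-\sum_{e\text{ entering }U}\ \sum_{m\ne0}\frac{a_mb_my_e^m}{m}.
\end{equation}
The term of index $-m<0$ has norm at most $|y_e^m/m|\,\|\omega_\alpha\|_w\|\omega_\beta\|_v$.
\end{lemma}

\begin{proof}
Up to a constant, $u_\alpha=f_v\exp\sum\varphi_h$ at $v$. Put $n_h=\sum\varphi_j(x_h)$, summed over the half-edges $j\neq h$ at $v$. On the annulus of $h$, factor this unit as $c_hz_h^{\alpha_h}$ times series in $z_h$ and in $z_h^{-1}$ with constant term $1$. Then $c_h=(f_v/z_h^{\alpha_h})(x_h)\exp n_h$. The expressions on the two sides of the edge have ratio $c_hy_e^{\alpha_h}/c_{\bar h}$. Multiplying along $\beta$ gives $Q=Q^0\exp\sum\beta_hn_h$, and $\sum\beta_hn_h=L$ by the residue theorem. Modulo $\pi^n$, equation \eqref{tail} needs $O(n)$ coefficients per half-edge and $O(n)$ iterations.

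At a vertex of $U$, the sum $\Phi$ of the tails is a primitive of $\omega_\alpha$. Apply the residue theorem to $\Phi\omega_\beta$ at each of these vertices and add. An edge inside $U$ contributes $(n_h-n_{\bar h})\beta_h$, and these contributions add up to $L$. An entering edge contributes $\sum a_mb_my_e^m/m$. Finally, changing coordinates shows that $|a_{-m}|\le|y_e|^m\|\omega_\alpha\|_w$ and $|b_{-m}|\le|y_e|^m\|\omega_\beta\|_v$.
\end{proof}

If $\alpha$ and $\beta$ have no common vertex, then $L(\alpha,\beta)=\log Q(\alpha,\beta)$ can be read from the period matrix. If they are edge-disjoint simple cycles, then $Q(\alpha,\beta)$ reduces to a product of cross-ratios, one for each common vertex.

\begin{lemma}\label{distance}
Fix a point of $M_G(R)$. For edge-disjoint subgraphs $C,D$ that are unions of cycles, put
\[ d(C,D)=\min\{\val(Q(\alpha,\beta)-1):\alpha\in H_1(C),\ \beta\in H_1(D)\}. \]
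Then $d(C,D)$ is at least the distance from $C$ to $D$. Equality holds if the shortest path is unique, which at distance zero means that there is exactly one common vertex.
\end{lemma}

\begin{proof}
Suppose the distance is $n>0$. By decay, all tails of $\omega_\alpha$ on $D$ are divisible by $\pi^n$. If the shortest path is unique, take simple cycles $\alpha,\beta$ through its ends. A differential on a line with polar divisor of degree two has no zeros. By induction along the path, its last tail is therefore a unit times $\pi^nz_h^{-1}$ modulo $\pi^{n+1}$, and the other tails on $D$ are smaller. Hence $\val L(\alpha,\beta)=n$. At distance zero, use that a cross-ratio of four distinct points of $\pro^1(k)$ is not $1$.
\end{proof}

The minimum defining $d(C,D)$ may be taken over bases of the two homology groups.

\section{The Torelli Theorem to Leading Order}\label{leading}

\subsection{Pieces, Joints and Twists}

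Edges that are not bridges fall into \emph{series classes}: two edges are in the same class if they define the same functional on $H$ up to sign. A class with at least two edges is a \emph{necklace}. Call two vertices equivalent if three edge-disjoint paths join them, and call the equivalence classes \emph{pieces}. Each necklace runs cyclically through as many pieces as it has edges. The incidence graph $\mathcal T$ of pieces with bridges and necklaces is a tree. This is the usual cactus decomposition.

We make a piece $X$ into a $3$-edge-connected graph. Its edges are the edges of $G$ inside it, and one \emph{virtual edge} for each necklace through it, formed from the two half-edges of that necklace at $X$. Half-edges of bridges are \emph{marks} on $X$. Marks and virtual edges are the \emph{ports} of $X$. We lift cycles of $X$ to $H$ by replacing each virtual edge with a fixed path around its necklace. These paths have disjoint interiors.

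\begin{defn}
A \emph{joint} is a bridge, or a necklace consisting of two edges of equal length. An edge of a necklace is \emph{short} if its length is less than the sum of the other lengths in the necklace. A piece is a \emph{rose} if it has one vertex, and a \emph{banana} if it has two vertices and no loops. It is \emph{flexible} if all its necklaces are joints and it is a rose or a banana without marks. Otherwise it is \emph{rigid}. A \emph{cluster} is a maximal set of rigid pieces connected by necklaces that are not joints.
\end{defn}

A necklace that is not a joint has at most one edge that is not short. So each of its pieces meets a short edge.

To \emph{twist} a marked graph at a joint, negate all the $\alpha_h$ at the vertices on one side. If the joint has two edges, also exchange their ends on that side. Together with negation of the whole marking, twists let us assign a sign to each cluster and each flexible piece. The sign on a flexible piece does not change the marked graph up to isomorphism, since it is undone by reversing every edge of the piece. We put
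\[ M=\coprod_\sigma M_{G_\sigma},\qquad \sigma\in\{\pm1\}^{\{\text{clusters}\}}. \]
From now on $A$ is the completed coordinate ring of $M$, and $B=A/\pi A$. Negating the marking is an involution $\iota$ of $A$ that fixes $Q$. We call functions \emph{even} or \emph{odd} according to the action of $\iota$.

\subsection{Period Functions}

A \emph{probe} at a piece $X$ is a class $\alpha\in H\otimes A[1/\pi]$ with $\|\omega_\alpha\|_v\le1$ at every vertex of $X$. Its \emph{signal} is the reduction of $\omega_\alpha$ on the lines of $X$. It \emph{avoids} a port $P$ if it vanishes on the bridge or necklace of $P$ and on everything beyond it. A cycle of $X$ is a probe with signal $\omega^0_\alpha$.

For each port $P$ we choose a \emph{reference probe} $\rho_P$ that avoids $P$ and whose signal is a unit at the points of $P$.
\begin{itemize}
\item If $X-P$ has a cycle, then each vertex lies on a simple cycle of $X-P$. Choose one through each end of $P$. Use one of them if it works, and otherwise their sum.
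\item If not, $X$ is a rose with a mark other than $P$. Let $e$ be the bridge at that mark and $P'$ the port at its far end, and take $\pi^{-\ell_e}\rho_{P'}$. This recursion moves away from $P$ in $\mathcal T$, so it ends. By \eqref{tail}, the signal has one double pole and no zeros.
\end{itemize}

Let $e$ be a bridge or necklace edge from the port $P'$ of $X'$ to the port $P$ of $X$. Let $a_1,b_1\in B^*$ be the values of the two reference signals at its ends, with $b_1$ at the half-edge $h$ of $X$. Put
\[ \lambda_e^*=\lambda_ea_1b_1,\qquad \delta_e=\frac{dz_h}{b_1z_h^2}. \]
Neither depends on the coordinates. If $e$ is short or belongs to a joint, we call $\pi^{-\ell_e}\rho_{P'}$ the \emph{incoming probe} along $e$. By decay it is a probe at $X$ with signal $-\sum\lambda_e^*\delta_e$. The sum has two terms for a two-edge joint and one term otherwise.

For a signal $\omega$ regular at $P$, let $r(\omega)$ be its ratio to the reference signal $\omega_P$, and let $r_e(\omega)$ be the value of that ratio at the end of $e$. If $\alpha$ is incoming at $P$ and $\beta$ is a probe avoiding $P$, then \eqref{cut} gives
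\begin{equation}\label{incoming}
L(\alpha,\beta)\equiv-\sum\lambda_e^*\,r_e(\beta)\pmod\pi.
\end{equation}

Cycles of $X$, and incoming probes along bridges and short edges, are the \emph{local probes} of $X$. The \emph{local datum} of $X$ consists of its pointed lines and the signals of these probes. Let $B_X=B_X^+\oplus B_X^-\subset B$ be the ring of regular functions of the local datum, split into even and odd parts. The involution $\iota$ acts on the local datum by negating every signal. If $X$ is rigid, then $B_X^-=\sigma_XB_X^+$, where $\sigma_X$ is the sign of its cluster.

For a two-edge joint $c$, fix a cycle through it. Let $e$ be the edge along which this cycle leaves a chosen side, and $f$ the other edge. Then $\iota$ exchanges these labels, so $t_c=\lambda_e^*-\lambda_f^*$ is odd. At a port $P$ of a joint we define a functional $W_P$ and a differential $\psi_P$:
\[
\begin{array}{lll}
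\text{two edges:}& W_P(\omega)=r_e(\omega)-r_f(\omega),&\psi_P=\delta_e-\delta_f;\\[4pt]
\text{bridge:}& W_P(\omega)=\dfrac{d\,r(\omega)}{\omega_P}(x_h),&\psi_P=\dfrac{2}{b_1^2}\Bigl(z_h^{-3}-\dfrac{b_2}{2b_1}z_h^{-2}\Bigr)dz_h.
\end{array}
\]
Here $\omega_P=(b_1+b_2z_h+\cdots)dz_h$. In both cases $\psi_P$ is obtained by applying $W_P$ to one variable of the kernel $dz\,dz'/(z-z')^2$ on the lines of $X$, so it is intrinsic. For a local probe $\alpha$ avoiding $P$, and for two such ports $P\neq P'$ of $X$, the definitions give
\[ W_P(\alpha)\in B_X^-,\qquad \tau_{PP'}:=W_{P'}(\psi_P)\in B_X^+. \]

The next lemma carries odd information across a joint.

\begin{lemma}\label{relay}
Let a joint have ports $P$ on $X$ and $P'$ on $X'$. Let $\alpha$ and $\beta$ be probes at $X$ and $X'$ that avoid these ports. Suppose each is a cycle of its piece or has an exact signal. Put $\kappa=(\lambda_e^*)^3/2$ for a bridge and $\kappa=\lambda_e^*\lambda_f^*$ otherwise. From the four pairings $L$ of $\alpha,\rho_P$ with $\beta,\rho_{P'}$ one can form
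\begin{enumerate}
\item an element of $A$ with reduction $\kappa\,W_P(\alpha)W_{P'}(\beta)$;
\item a linear combination of $\alpha$ and $\rho_P$ that is a probe at $X'$, with the exact signal $-\kappa\,W_P(\alpha)\,\psi_{P'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\rho=\rho_P$, $\rho'=\rho_{P'}$ and $\ell=\ell_e$. We define below a pairing $[\ ,\ ]$ with values in $A$, and put
\[ \Delta=[\rho,\rho'][\alpha,\beta]-[\alpha,\rho'][\rho,\beta],\qquad
\alpha'=[\rho,\rho']\,\alpha-[\alpha,\rho']\,\rho. \]

For two edges let $[\alpha,\beta]=-\pi^{-\ell}L(\alpha,\beta)$. By \eqref{cut} this reduces to $\lambda_e^*r_e(\alpha)r_e(\beta)+\lambda_f^*r_f(\alpha)r_f(\beta)$, so $\Delta$ satisfies (1). Also $r_e(\alpha')=\lambda_f^*W_P(\alpha)$ and $r_f(\alpha')=-\lambda_e^*W_P(\alpha)$. By \eqref{tail} and decay, $\pi^{-\ell}\alpha'$ satisfies (2).

For a bridge let
\[ [\alpha,\beta]=-\pi^{-\ell}\bigl(L(\alpha,\beta)-\epsilon L(\alpha,\beta)^p/p\bigr), \]
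where $\epsilon=1$ if both probes are cycles of their pieces, and $\epsilon=0$ otherwise. In \eqref{cut} the terms of negative index are divisible by $\pi^{3\ell}$. So by \eqref{denom} only $m=1,2,p$ matter modulo $\pi^{2\ell+1}$. Modulo $\pi$ we have $a_p=a_1^p$ for a cycle, whose signal is logarithmic, and $a_p=0$ for an exact signal. The correction therefore removes the term $m=p$, and
\[ [\alpha,\beta]\equiv\lambda_ea_1b_1+\tfrac12\pi^\ell\lambda_e^2a_2b_2\pmod{\pi^{\ell+1}}. \]
Let $a_m^0,b_m^0$ be the coefficients for $\rho,\rho'$. Since $W_P(\alpha)=(a_1^0a_2-a_1a_2^0)/(a_1^0)^3$, the element $\pi^{-\ell}\Delta$ satisfies (1). The coefficients $a'_m$ for $\alpha'$ satisfy
\[ a_1'\equiv-\pi^\ell\lambda_ea_2'\,\frac{b_2^0}{2b_1^0}\pmod{\pi^{\ell+1}},\qquad
a_2'\equiv\lambda_eb_1^0(a_1^0)^3W_P(\alpha)\pmod\pi. \]
Substitute these into $d\varphi_{\bar h}=-\sum a'_my_e^mz_{\bar h}^{-m-1}dz_{\bar h}$. The result is divisible by $\pi^{2\ell}$, and the quotient reduces to $-\kappa W_P(\alpha)\psi_{P'}$. By decay, $\pi^{-2\ell}\alpha'$ satisfies (2).
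\end{proof}

Let $X_0,\dots,X_n$, with $n\geq1$, be the pieces on a path in $\mathcal T$ that uses only joints. Let $\alpha$ and $\beta$ be cycles or incoming probes at $X_0$ and $X_n$, avoiding the ports on the path. Apply part (2) at the first $n-1$ joints and part (1) at the last. We obtain an element of $A$ with reduction
\begin{equation}\label{chain}
\pm\,\kappa_1\cdots\kappa_n\;W(\alpha)\,\tau_1\cdots\tau_{n-1}\,W(\beta),
\end{equation}
where $\tau_i$ belongs to the two ports of $X_i$ on the path.

\begin{defn}
The \emph{period functions} are the units $(\pi^{-\val Q_{ij}}Q_{ij})^{\pm1}$, the pairings $L(\alpha,\beta)$ in \eqref{incoming} with $\beta$ a cycle or an incoming probe, and the elements giving \eqref{chain}. We let cycles run through a basis of the cycles avoiding the port in question, so there are polynomially many period functions.
\end{defn}

\begin{lemma}\label{precision}
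If $G$ has length at most $\Lambda$, the period functions modulo $\pi^N$ are computable in polynomial time from $Q$ modulo $\pi^{N+4\Lambda}$.
\end{lemma}

\begin{proof}
A cycle, reference probe or incoming probe is an element of $H$ divided by $\pi^j$, where $j$ is the length of a path. For two such probes that we pair, the supports are disjoint and the paths share no edge. Their pairing is thus computed from $\log Q$ with a loss of at most $\Lambda$ digits, and it is integral by decay. After crossing joints of total length $s$, the probe in Lemma \ref{relay}(2) is a combination of these probes with coefficients in $\pi^{-2s}A$. Each crossing divides by at most $\pi^{3\ell}$, and $x\mapsto x-x^p/p$ loses no precision on $\pi R$. By induction the coefficients lose at most $\Lambda+3s$ digits. The last joint divides by at most $\pi^{2\ell}$, so the total loss is at most $4\Lambda$.
\end{proof}

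\subsection{The Period Functions Generate}

Fix $\xi\in M(k)$. Let $S_0\subset B$ be the $k$-algebra generated by the reductions of the period functions. Invert the elements of $S_0$ that do not vanish at $\xi$, obtaining rings $S\subset B_\xi$.

\begin{theorem}\label{torelli}
The ring $S$ is the ring of all even elements of $B_\xi$. The pair $\{\xi,\iota\xi\}$ is determined by the values of the period functions at $\xi$, and is computable from them in polynomial time.
\end{theorem}

We first treat one piece at a time.

\begin{lemma}\label{local}
Let $X$ be a piece.
\begin{enumerate}
\item[(a)] We have $B_X^+\subset S$.
\item[(b)] If $P$ is a port of $X$ on a joint, the elements $W_P(\alpha)$, for local probes $\alpha$ avoiding $P$, generate $B_X^-$ over $B_X^+$.
\item[(c)] If all of $B_X^-$ vanishes at $\xi$, then $X$ is flexible and $\tau_{PP'}(\xi)\ne0$ for all ports $P\neq P'$.
\end{enumerate}
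\end{lemma}

\begin{proof}
\emph{Flexible roses.} Each loop and each mark gives a signal $dz/f_i$, with $f_i$ a binary quadratic form. Let $(\ ,\ )$ be the polarization of the discriminant, so that $(f_i,f_i)$ is $1$ for a loop and $0$ for a mark. For distinct probes $\alpha_i,\alpha_j$, Lemma \ref{formula} and \eqref{incoming} give, modulo $\pi$,
\begin{equation}\label{gram}
(f_i,f_j)=\frac{1+Q(\alpha_i,\alpha_j)}{1-Q(\alpha_i,\alpha_j)}\ \text{ for two cycles},\qquad
(f_i,f_j)=\frac{-2}{L(\alpha_i,\alpha_j)}\ \text{ otherwise}.
\end{equation}
Any two of the forms, say $f_1,f_2$, have no common root. They span a nondegenerate plane and are determined by their Gram matrix up to a unique element of $PGL(2)=SO(3)$. Every other $f_j$ has coordinates $(f_j,f_1)$, $(f_j,f_2)$ and $t_j=\det(f_1,f_2,f_j)$. The $t_j$ are odd, and $t_it_j$ is a constant times a Gram determinant. This proves (a). For (b), let $f_1$ belong to $P$ and $f_2$ to $\rho_P$. Placing the points of $P$ at $0,\infty$, or the mark at $0$, shows that $W_P(dz/f_j)$ is a unit times $t_j$.

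If all $t_j$ vanish at $\xi$, choose $z$ over $\bar k$ so that every form lies in the span of $1$ and $z^2$. Loops then have points $\pm a\ne0,\infty$, and marks lie at $0$ or $\infty$. The differential $\psi_P$ is a nonzero multiple of $z\,dz/f_1^2$. Its ratio to the reference signal of $P'$ is an odd function of $z$. This function is nonzero at the points of $P'$ if $P'$ is a loop, and has a simple zero there if $P'$ is a mark. This proves (c).

\emph{Flexible bananas.} Let edge $i$ have points $x_i,x_i'$ on the two lines, with the first three edges at $\infty,0,1$ on both. Then $\iota$ exchanges $x_i$ and $x'_i$. Periods of edge-disjoint cycles give
\[ x_ix_i',\qquad(1-x_i)(1-x_i'),\qquad(x_i-x_j)(x_i'-x_j'). \]
Hence they give $x_i+x_i'$ and $t_it_j$, where $t_i=x_i-x_i'$. This proves (a). Take $P$ to be edge $1$ and $\rho_P$ to use edges $2,3$. The cycle through edges $2,i$ has $W_P=\pm t_i$, which proves (b). If all $t_i$ vanish, the two lines make equal nonzero contributions to $\tau_{PP'}$, which proves (c).

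\emph{Rigid pieces.} Part (c) is vacuous, since $\sigma_X$ is an odd unit. For (a) we multiply all signals by $\sigma_X$ and express the resulting datum by elements of $S$. It suffices to find the points of the edges of $X$ and the signals at the marks. The signals along short edges then follow from \eqref{incoming} with $\beta=\rho_P$.

A rigid rose meets a short edge. Put its end at $\infty$ and the other end of that virtual loop at $0$. The loop has form $\pm z$, and we scale $z$ so that the incoming signal is $dz$. By \eqref{gram}, pairing with these two probes gives the coefficients of $z$ and $z^2$ in the form of every other loop or mark. The latter coefficient is a unit, so the discriminant gives the constant term.

A rigid banana has an incoming signal with a single pole, say on the line at $v$. Choose $z$ so that this signal is $dz$. Then \eqref{incoming} gives the differences of the finite points of edges at $v$. The products of cross-ratios used for flexible bananas then give the points on the other line.

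Now let $X$ be neither a rose nor a banana, and let $v$ have valence at least $4$ in $X$, not counting marks. Two edge-disjoint simple cycles meeting only at $v$ give the cross-ratio of their four points there. Suppose first that $v$ is a cut vertex, counting loops as branches. Some branch has at least three half-edges at $v$, and every other branch has at least two. The cross-ratios $(a,a';b,b')$, with $a,a'$ in the large branch and $b,b'$ in another one, determine all the points.

If $v$ is not a cut vertex, regard its half-edges as leaves attached to $X-v$, and take a minimal tree connecting them. If the tree has two branch points, it splits the leaves into two sets of size at least two, spanned by disjoint subtrees. The cross-ratios across this split determine all the points. If the tree is a star with center $w$, a path between two legs that avoids $w$ lets us reroute one leg and obtain two branch points. In the remaining case $w$ separates the leaves from one another, and we say that $v$ \emph{depends on} $w$.

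In that case $w$ depends on no vertex. Indeed, the legs form at least four internally disjoint paths from $w$ to $v$, so $w$ could only depend on $v$. Each component of $X-\{v,w\}$ would then be attached by at most two edges, and $X$ would be a banana. So the points at $w$ are known. Any four legs give the product of a cross-ratio at $v$ and one at $w$, so the points at $v$ are known too.

At any vertex of a piece with at least two vertices, some branch contains three half-edges $a,a',a''$. The cycles through $a,a'$ and through $a,a''$ have signals whose ratio is a M\"obius function. Pairing them with the incoming probe at a mark gives the position of the mark and the coefficient of its signal. This completes (a).

For (b) we must show that the $W_P(\alpha)$ have no common zero. If $P$ is a mark or a loop, it suffices to have two local signals avoiding $P$ whose ratio is a M\"obius function. We have just found these when $X$ has at least two vertices, and on a rose we use $dz/z$ and $dz$. If $P$ joins distinct vertices $v,w$, it suffices to have a signal that is nonzero at exactly one of its points. If $X$ has a third vertex, its component in $X-\{v,w\}$ has at least three edges to $\{v,w\}$. Two of them end at the same vertex and give a suitable cycle. If $X$ has only two vertices, use a loop or the incoming signal with a single pole.
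\end{proof}

\begin{proof}[Proof of Theorem \ref{torelli}]
Period functions are even, since they are functions of $Q$. We first show that $B_\xi$ is generated over $S$ by the $B_X^-$ and the $t_c$.

By Menger's theorem, an edge $e$ of $G$ inside a piece $X$ is the only common edge of two cycles of $X$. Their normalized period reduces to $\lambda_e$ times a unit of $B_X$. For a necklace, choose in each of its pieces two edge-disjoint paths between the ends of the virtual edge that avoid this edge. They form two cycles that share exactly the edges of the necklace. Their normalized period reduces to $\prod\lambda_e^*$ times a unit from each piece. Each of these units is even, because it is unchanged when both cycles and both values of the reference signal are negated. Thus $\prod\lambda_e^*\in S$. Formula \eqref{incoming} with $\beta=\rho_P$ gives $\lambda_e^*\in S$ for bridges and short edges, and $\lambda_e^*+\lambda_f^*\in S$ for two-edge joints. This proves the generation statement. It also shows that $t_c^2\in S$ and that every $\kappa$ is a unit of $S$.

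Call pieces and two-edge joints \emph{sites}, and put $T_X=SB_X^-$ and $T_c=St_c$. It remains to prove
\[ T_sT_{s'}\subset S\quad\text{for all sites }s,s'. \]
We use induction on their distance in $\mathcal T$; the case $s=s'$ is done. Suppose a piece strictly between them has an odd function $t$ with $t(\xi)\ne0$. Then $T_sT_{s'}=(T_st)(tT_{s'})/t^2\subset S$. Otherwise, by Lemma \ref{local}, all pieces strictly between them are flexible and their functions $\tau$ are units of $S$. If the path uses a necklace that is not a joint, then $s$ and $s'$ are pieces on that necklace, and $\sigma_s\sigma_{s'}=1$. So we may assume that the path uses only joints. Let $X_0,\dots,X_n$ be its pieces.

The incoming signal at a port $P$ of a two-edge joint $c$ is
\begin{equation}\label{split}
-\tfrac12(\lambda_e^*+\lambda_f^*)(\delta_e+\delta_f)-\tfrac12t_c\,\psi_P,
\end{equation}
and $\iota$ negates $\delta_e+\delta_f$, as it does a local signal.

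Suppose $n=0$, so that we may take $s=c$. For a local probe $\beta$, formula \eqref{incoming} is $-t_cW_P(\beta)/2$ plus an element of $S$. By Lemma \ref{local}(b), $t_cT_{X_0}\subset S$. If $s'$ is another joint $c'$, take $\beta$ incoming along $c'$. By \eqref{split}, we get $t_ct_{c'}\tau/4$ plus an element of $S+t_cT_{X_0}+t_{c'}T_{X_0}=S$.

Suppose $n\ge1$. By \eqref{chain}, the products $W(\alpha)W(\beta)$ lie in $S$. If $s=X_0$, let $\alpha$ run over local probes, so that the $W(\alpha)$ generate $T_s$. If $s=c$, take $\alpha$ incoming along $c$. Then \eqref{split} gives $W(\alpha)\in-t_c\tau/2+T_{X_0}$, with $\tau$ a unit of $S$. Choose $\beta$ in the same way at the other end. The extra terms involve closer pairs of sites, so they lie in $S$ by induction. This proves the first assertion.

The proof is also an algorithm. Lemma \ref{local}(a) computes each local datum up to sign, using graph searches and rational formulas. Next we compute each $t_c^2$. We then compute products of odd generators in order of distance, testing for zero in $k$ to choose between the cases above. These products fix all the signs up to one common sign, and the $\lambda_e$ follow.
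\end{proof}

\begin{example}
Let $G$ consist of two trivalent vertices joined by a bridge $e_0$. Attach loops $1,2$ by bridges to the first vertex, and loops $3,4$ to the second. Up to constants, the leading coefficients of the $Q_{ij}-1$ are the products of the $\lambda_e$ along paths. They leave four solutions, because the three parameters at either inner vertex can be negated. The determinant $L_{13}L_{24}-L_{14}L_{23}$, with the correction of Lemma \ref{relay} understood, has leading coefficient proportional to $\lambda_0^3\lambda_1\lambda_2\lambda_3\lambda_4$. It selects the two solutions $\xi$ and $\iota\xi$. For a trivalent tree with $g$ loops at its leaves, the same leading coefficients leave $2^{g-2}$ solutions.
\end{example}

\section{From the Period Matrix to the Skeleton}\label{skeleton}

In this section $Q$ is the period matrix of an unknown marked group of length at most $\Lambda$, with skeleton $G$. We put $V=\val(Q)$.

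\subsection{The Tropical Period Matrix}

\begin{subroutine}[Series Classes]\label{tropical}\quad

\noindent\textbf{Require:} The matrix $V$, in a basis of fundamental cycles.

\noindent\textbf{Ensure:} The series classes of $G$, with their total lengths and their functionals on $H$ up to sign.
\begin{enumerate}
\item List the sets $\{i\}$, with weights $V_{ii}$. For $i\ne j$ with $V_{ij}\ne0$, list with weight $|V_{ij}|$ the set
\[ I_{ij}=\{i,j\}\cup\{m: V_{ij}V_{jm}V_{mi}>0,\ \min(|V_{im}|,|V_{jm}|)\ge|V_{ij}|\}. \]
\item Remove repetitions. In order of decreasing size, let $\ell(I)$ be the weight of $I$ minus $\sum_{I'\supsetneq I}\ell(I')$. Discard the sets with $\ell(I)=0$.
\item By graph realization \cite{BW}, find a graph with an edge of length $\ell(I)$ for each $I$, whose $i$th fundamental cycle consists of the sets containing $i$. Orient these cycles to have Gram matrix $V$, and return the edges and their functionals.
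\end{enumerate}
\end{subroutine}

\begin{proof}
Let $P_i$ be the path of the $i$th cycle in the spanning tree. For $i\ne j$, the entry $V_{ij}$ is the signed length of $P_i\cap P_j$.

If several paths intersect in a segment of positive length, then two of them intersect in exactly that segment. To see this, partition the paths at each end of the segment by how they continue, putting each path that stops in a class of its own. Both partitions are nontrivial, so some pair is separated by both.

Three pairwise overlapping paths either share an edge or form a tripod. The product $V_{ij}V_{jm}V_{mi}$ is positive in the first case and negative in the second. These two facts show that $I_{ij}=\{m:P_m\supset P_i\cap P_j\}$. They also show that the set $I_e$ of cycles through an edge $e$ is on the list whenever it is nonempty. The weight of $I$ is $\sum_{I_e\supset I}\ell_e$, so $\ell(I)=\sum_{I_e=I}\ell_e$.

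A graph as in step 3 is obtained from $G$ by contracting the bridges and all but one edge in each series class. A totally unimodular matrix is determined by its support up to signs of rows and columns \cite{Ox}. So any such graph gives the true functionals, once the row signs are matched to $V$.
\end{proof}

For other bases we use the recovery of edge lengths from tropical theta constants, due to Chua, Kummer and Sturmfels \cite{CKS}; see also \cite{Ma}.

\begin{proposition}\label{basis}
For an arbitrary marking, a basis of fundamental cycles can be found from $V$ in time $2^{O(g)}$ times a polynomial in the size of $V$.
\end{proposition}

\begin{proof}
The algorithm of \cite{MV} finds a shortest vector in every class $x\in H/2H$ within this time. Its squared norm is $\sum_e\ell_e(1-(-1)^{x_e})/2$, attained by an Eulerian orientation. The Fourier transform on $H/2H$ therefore gives the nonzero edge functionals modulo $2$. Any $g$ independent ones come from the complement of a spanning tree. The shortest vectors in the dual classes are its fundamental cycles, up to sign.
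\end{proof}

\subsection{Bridges and Two-Point Cuts}

The series classes give the homology of each \emph{block} of $G$, meaning a loop or a maximal $2$-connected subgraph containing a cycle. We use Tutte's decomposition of a block, with its vertices of valence two suppressed, in the following form \cite{CE,HT}.

A block is assembled along a tree from \emph{cores} and \emph{circles}. A core is a $3$-connected simple graph or a banana with at least three edges. Each edge of a core belongs to one circle. To assemble a circle, delete its core edges and join their endpoints cyclically by segments of nonnegative length. A circle with one core edge is an ordinary edge, and a circle with none is a loop. A circle joining just two bananas has positive total length.

By the uniqueness theorem of \cite{CE} and Whitney's theorem on $3$-connected graphs \cite{Ox}, the series classes determine the cores, the tree and the total length of each circle. These are computable in polynomial time \cite{HT}. The cyclic orders, the segment lengths and the orientations of the cores on the circles are still unknown, as is the way the blocks fit together.

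For a subgraph $Z$ of a core, let $\widetilde Z$ be the subgraph of the block obtained by replacing each edge of $Z$ with the part it stands for. Its homology is known. We compute the function $d$ of Lemma \ref{distance} from $Q$ modulo $\pi^{\Lambda+1}$, treating larger values as $\Lambda+1$.

\begin{subroutine}[Skeleton Reconstruction]\label{graph}\quad

\noindent\textbf{Require:} The series classes, and $Q$ modulo $\pi^{\Lambda+1}$.

\noindent\textbf{Ensure:} The marked skeleton $G$, up to twists at joints and a global sign.
\begin{enumerate}
\item Find the trees of bridges that connect the blocks.
\item Find the core vertex or circle at which each tree meets a block.
\item Find the cyclic order and the distances on each circle.
\item Orient the cores on the circles.
\item Find the relative signs of the markings of blocks with a common vertex.
\end{enumerate}
\end{subroutine}

\begin{proof}
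We describe each step. Each uses polynomially many values of $Q$.

(1) Call two blocks \emph{adjacent} if a path of bridges, possibly trivial, joins them. Let $d_0$ be their distance after all blocks are contracted. By Lemma \ref{distance}, $d\ge d_0$, with equality exactly for adjacent blocks. Hence $d_0$ is the shortest-path distance for the weights $d$, and adjacency is known. The maximal sets of mutually adjacent blocks correspond to the trees of bridges, including trees that are a single cut vertex. Each tree is determined by the distances $d_0$ between the blocks it meets.

(2) Let such a tree meet the block $C$ at $x$, and let $C'$ be another block on it. A union of cycles $D\subset C$ contains $x$ exactly when $d(C',D)=d_0(C',C)$. Now $x$ is a vertex of a core $Y$ if and only if it lies in $\widetilde{Y-e}$ for every edge $e$ of $Y$. If $Y$ is $3$-connected, the subgraphs $\widetilde{Y-w}$ tell us which vertex it is. If $x$ is not a core vertex, it lies inside a segment. Its circle is then the unique one whose series class is used by every cycle through $x$.

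(3) The \emph{items} on a circle are the subgraphs $\widetilde{Y-e}$ for its core edges, and the attaching points inside its segments. We represent such a point by a block $C'$ as in (2), and subtract $d_0(C',C)$ from the values of $d$. Consecutive items are separated by \emph{gaps}. With two items, the smaller gap is the minimum of $d$ and half the total length.

With at least three items, each way around the circle between nonconsecutive items is strictly longer than every gap on it. The gaps on the shorter way are unique shortest paths, so $d$ gives their lengths. If some gap is not a unique shortest path, then all the other gaps are, and their values of $d$ are strictly smaller. So a minimum spanning tree for $d$ consists of all gaps but one, each a unique shortest path with its true length. The total length gives the last gap.

(4) Let $vw$ be an edge of a core $Y$. A \emph{pointer} is a union of cycles with a unique shortest path to $\{v,w\}$, of known length. Take two pointers separated by $\{v,w\}$. By Lemma \ref{distance}, they point to the same vertex exactly when their value of $d$ is the sum of the two lengths.

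If $Y$ is $3$-connected, then $\widetilde{Y-w}$ is a pointer to $v$. If the circle of $vw$ has at least three items, or two unequal gaps, step 3 gives a neighboring item that is a pointer. If it has two items and length zero, one of its cores is $3$-connected and supplies pointers. A tree attached at a vertex of a banana also gives a pointer. Comparing these pointers orients the $3$-connected cores, and sorts the gaps and trees at each banana between its two vertices. Orientation is irrelevant on a circle with one item. The only circles left have two equal positive gaps, and these are joints.

(5) The marking is now known up to a sign on each block. Consider a branch at a cut vertex $v$. If it is attached by a bridge, a loop or a two-edge joint, then negating it is a twist or an isomorphism. Any other branch has at least three half-edges at $v$, or has two, one of which is on a short edge. It remains to compare the signs of two such branches.

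In each, choose a half-edge $a$ at $v$, on the short edge in the second case. Choose a simple cycle through $a$, with signal $dz/f$ at $v$ and unknown residue $s=\pm1$ at $x_a$. We also have a nonzero form $n$ with a double root at $x_a$. In the second case $dz/n$ is the incoming signal. In the first, $n=f-f'$, where $f'$ comes from a cycle through $a$ and a third half-edge, with the same residue at $x_a$. Formula \eqref{gram} gives the inner products between the two branches. Placing the two double roots at $0$ and $\infty$, one checks that
\[ s_1s_2=\frac{(f_1,n_2)(n_1,f_2)}{(n_1,n_2)}-(f_1,f_2). \]
This determines the relative sign.
\end{proof}

\begin{example}
In \cite[Example 3.8(1)]{MR}, over $\Q_3$, one has $V=\operatorname{diag}(2,2)$ and $Q_{12}=(\dots010101)_3$. There are two blocks, each a loop of length $2$. Since $\val(Q_{12}-1)=2$, they are joined by a bridge of length $2$. This agrees with the dumbbell computed there from the group.
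\end{example}

\section{From the Period Matrix to the Schottky Group}\label{lifting}

\begin{algorithm}[Schottky Group Recovery]\label{recovery}\quad

\noindent\textbf{Require:} Integers $N,\Lambda$, and $Q$ modulo $\pi^{N+4\Lambda}$.

\noindent\textbf{Ensure:} Generators as in Theorem \ref{main}, or a rejection.
\begin{enumerate}
\item For arbitrary markings, first change basis by Proposition \ref{basis}.
\item Find $G$ by Subroutines \ref{tropical} and \ref{graph}, and check that its length is at most $\Lambda$.
\item Evaluate its period functions on $Q$ modulo $\pi^N$.
\item Find $\xi\in M(k)$ by Theorem \ref{torelli}.
\item Lift $\xi$ to a point of $M(R)$ where the period functions take these values modulo $\pi^N$.
\item Check that this point has period matrix congruent to $Q$ modulo $\pi^N$. Return its generators, with the change of basis from step 1.
\end{enumerate}
If any step or check fails, reject.
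\end{algorithm}

\begin{proof}[Proof of Theorem \ref{main}]
Any output is correct by steps 2 and 6. Suppose that some group of length at most $\Lambda$, with a marking of the required kind, has period matrix congruent to $Q$ modulo $\pi^{N+4\Lambda}$. By Section \ref{skeleton} it defines a point of $M(R)$. By Lemma \ref{precision}, step 3 finds the values of the period functions at this point modulo $\pi^N$. After applying $\iota$ if necessary, the point reduces to $\xi$. It remains to carry out step 5. Let $F$ be the vector of period functions on the residue polydisc of $\xi$. We can evaluate $F$ in polynomial time by Lemmas \ref{formula} and \ref{precision}.

Suppose $\iota\xi\ne\xi$. The quotient by $\iota$ is \'etale at $\xi$, so by Theorem \ref{torelli} the Jacobian matrix $J$ of $F$ is injective modulo $\pi$. We compute it by finite differences. If $x\equiv x'\bmod\pi^n$ with $n\ge1$, then
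\[ F(x)-F(x')\equiv J(x-x')\pmod{\pi^{n+1}}. \]
So each digit of the true point is the unique solution of a linear system over $k$. We obtain that point, and hence its period matrix, modulo $\pi^N$.

Suppose $\iota\xi=\xi$. Among the even and odd parts of the coordinates, choose a new coordinate system $(x,t)$ on the polydisc, with $x$ even and $t$ odd. The change of coordinates and its inverse are computable by Hensel's lemma. Every even function is a power series over $R$ in the $x_i$ and the products $s_{ab}=t_at_b$. Modulo $\pi$, the $x_i$ and the $s_{ab}$ with $a\le b$ form a basis of the cotangent space of the ring of even functions. By Theorem \ref{torelli}, the matrix $J$ of their coefficients in $F$ is injective modulo $\pi$. We compute it by first and second differences. The congruence above now holds with $(x,s)$ in place of $x$. So a point whose $(x,s)$ is correct modulo $\pi^n$ yields the true $(x,s)$ modulo $\pi^{n+1}$.

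To continue we need a vector $t'$ with these products $s_{ab}$. If $s\equiv0\bmod\pi^{n+1}$, take $t'=0$. Otherwise choose $a$ with $|s_{aa}|$ maximal. Then $s_{aa}$ has the same leading term as the square $t_a^2$, so it is a square in $K$. Put $t_b'=s_{ab}/\sqrt{s_{aa}}$. Since $|t_at_b|\le|t_a^2|$ for all $b$,
\[ t_b't_c'=s_{ab}s_{ac}/s_{aa}\equiv t_bt_c\pmod{\pi^{n+1}}. \]
We thus reach a point whose $(x,s)$ is correct modulo $\pi^N$. The normalized periods are even, so they too are correct modulo $\pi^N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Subroutine \ref{graph} receives the same input for $\Gamma$ and $\Gamma'$, so both define points of one scheme $M$. Their period functions agree modulo $\pi^N$. After applying $\iota$ to one of them, they have the same reduction $\xi$, and in particular the same marked skeleton. If $\iota\xi\neq\xi$, the preceding proof shows that they agree modulo $\pi^N$. If $\iota\xi=\xi$, the skeleton has an automorphism acting as $-1$, and we get $x\equiv x'$ and $t_at_b\equiv t'_at'_b$ modulo $\pi^N$. Regard $t$ and $t'$ as linear forms. Then $(t-t')(t+t')\equiv0\bmod\pi^N$, so by Gauss's lemma $t'\equiv\pm t\bmod\pi^{\lceil N/2\rceil}$.
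\end{proof}

\begin{remark}
Both losses in Theorem \ref{stable} are of the right order. Changing $\lambda_e$ on a bridge does not change $Q$ modulo $\pi^{\ell_e}$, so a loss linear in $\Lambda$ is unavoidable. At a fixed point of $\iota$, the values $t=0$ and $t=(\pi^n,0,\dots,0)$ give the same periods modulo $\pi^{2n}$. For every $g\ge3$ this occurs on a chain of three-edge bananas linked by two-edge joints. It is an integral form of the ramification of the Torelli map along the hyperelliptic locus, studied by Oort and Steenbrink \cite{OS}.
\end{remark}

\begin{remark}
Suppose $Q$ has entries in $\Q_p$ and its principally polarized abelian variety is a Jacobian over $\overline{\Q}_p$. By Serre's form of the Torelli theorem \cite{Se}, it is a Jacobian over an extension of degree at most two. The curve is a Mumford curve over that extension, because its Jacobian has split toric reduction. For $p\geq5$ we may take $K$ to be the compositum of the quadratic extensions of $\Q_p$. The algorithm then tests for Jacobians over the algebraic closure.
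\end{remark}

\section{Future Directions: Other Fields and Other Bases}\label{future}

We used logarithms in Lemma \ref{relay}, and we divided by $2$ throughout.

\begin{question}
Do Theorems \ref{main} and \ref{stable} hold over every local field, including $\Q_2$ and $\mathbb F_q((t))$?
\end{question}

Our only exponential step is Proposition \ref{basis}. When all blocks are loops of length one, it asks for an orthonormal basis of a lattice isometric to $\Z^g$. We know of no polynomial algorithm for that lattice problem. However, $Q$ contains more information than its valuation.

\begin{question}
Can the digits of $Q$ be used to find a basis of fundamental cycles in polynomial time?
\end{question}

\end{document}
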